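\documentclass[12pt]{article}
\usepackage{amssymb, amsthm, amsmath}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\calK}{\mathcal{K}}

\title{Counting independent sets of a fixed size\\ by exchanging two vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Engbers and Galvin proved that among $n$-vertex graphs with minimum degree
$\delta$, the complete bipartite graph $K_{\delta,n-\delta}$ has the most
independent sets of size $t$ when $\delta\in\{2,3\}$ and $t\geq 3$, and when
$\delta\geq 3$ and $t\geq 2\delta+1$. They also found the extremal graphs.
Gan, Loh and Sudakov extended this to all $t\geq 3$ and $n\geq 2\delta$, and
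Chase, and later Chao and Dong, obtained the sharp bound for every $n$.

We give a short, self-contained proof for all $t\geq 3$ and $n\geq 2\delta$,
including the cases of equality. All the counting is done by one injection,
which writes an independent set around a circle and exchanges one of its
vertices with an outside vertex.
\end{abstract}

\section{Introduction and statement of results}

A set of vertices in a finite simple graph $G$ is {\em independent} if no two
of its members are adjacent. Write $i_t(G)$ for the number of independent sets
of size $t$. How large can $i_t(G)$ be when $G$ has $n$ vertices and minimum
degree $\delta$?

Galvin \cite{Galvin} showed that for fixed $\delta$ and large $n$ the total
number of independent sets is maximized by $K_{\delta,n-\delta}$, and Cutler
and Radcliffe \cite{CR} proved this for all $n\geq 2\delta$. The same graph
need not maximize $i_2$, since it may have more edges than the degree condition
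requires. For $t\geq 3$, Alexander, Cutler and Mink \cite{ACM} showed that it
maximizes $i_t$ among bipartite graphs.

Our subject is the following theorem of Engbers and Galvin
\cite[Theorem 1.4]{EG}, which concerns general graphs. Let $\calK(n,\delta)$
be the family of graphs obtained from $K_{\delta,n-\delta}$ by placing an
arbitrary graph, possibly edgeless, on the side of size $\delta$.

\begin{theorem} \label{thm-EG}
Let $G$ have $n$ vertices and minimum degree $\delta$. Then
$i_t(G)\leq i_t(K_{\delta,n-\delta})$ in each of the following ranges.
\begin{enumerate}
\item $\delta=2$ and $t\geq 3$. If $n\geq 5$ and $t\leq n-2$, equality holds
exactly for the two graphs in $\calK(n,2)$.
\item $\delta=3$ and $t\geq 3$. If $n\geq 6$ and $t=3$, equality holds exactly
for $K_{3,n-3}$. If $n\geq 7$ and $4\leq t\leq n-3$, it holds exactly for the
graphs in $\calK(n,3)$.
\item $\delta\geq 3$ and $t\geq 2\delta+1$. If $n\geq 3\delta+1$ and
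$t\leq n-\delta$, equality holds exactly for the graphs in $\calK(n,\delta)$.
\end{enumerate}
\end{theorem}

The proof in \cite{EG} treats the three ranges separately, through a study of
critical graphs. Engbers and Galvin conjectured that the inequality holds for
all $t\geq 3$ and $n\geq 2\delta$. After progress by Law and McDiarmid
\cite{LM} and by Alexander and Mink \cite{AM}, this was confirmed by Gan, Loh
and Sudakov \cite{GLS}. Their result is the statement that we will prove.

\begin{theorem} \label{thm-main}
Let $\delta\geq 1$, $n\geq 2\delta$ and $t\geq 3$, and let $G$ have $n$
vertices and minimum degree at least $\delta$. Then
\[
i_t(G)\leq i_t(K_{\delta,n-\delta})=\binom{n-\delta}{t}+\binom{\delta}{t}.
\]
For $t\leq\delta$ equality holds iff $G=K_{\delta,n-\delta}$, and for
$\delta<t\leq n-\delta$ it holds iff $G\in\calK(n,\delta)$.
\end{theorem}

This contains all of Theorem \ref{thm-EG}. Indeed, an independent set avoids
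the neighbors of each of its members, so $i_t(G)=0$ when $t>n-\delta$. All
three ranges have $t\geq\delta$, so in the remaining cases, which include all
the equality statements, we have $n\geq t+\delta\geq 2\delta$.

\medskip

Gan, Loh and Sudakov settle $t=3$ using Goodman's formula \cite{Goodman}. They
reach larger $t$ by a longer second argument, which combines Lov\'asz's form of
the Kruskal--Katona theorem with an optimization of a convex function. Chase
\cite{Chase} later found the sharp bound for every $n$, again relying on that
reduction for $t>3$. The simplest earlier proof known to us is that of Chao and
Dong \cite{CD}, which also covers every $n$ and handles all $t\geq 3$ together.
Working in the complement, they compare two families of $(t+1)$-tuples by
listing the subgraphs that a tuple can induce and computing the contribution of
each type to each family. They then use induction, deleting a closed
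neighborhood chosen by averaging. They do not treat the cases of equality.

The proof given here replaces this enumeration by an explicit injection (Lemma
\ref{lem-exchange}). The inequality in that lemma can be read off from the
estimates in \cite{CD}, and counting $(t+1)$-tuples goes back to Chase for
$t=3$. What we believe to be new is the injection, together with the
observation that this one inequality lets the short $t=3$ argument of
\cite{GLS} run for every $t$. No neighborhoods need to be deleted, and the
estimate comes out strict, so the extremal graphs are found with no further
work. The step in which a vertex of large degree is removed is taken from
\cite{AM} and \cite{GLS}, and ordered independent sets were already used in
\cite{EG}.

Section \ref{sec-prelim} describes the injection, Section \ref{sec-proof}
deduces Theorem \ref{thm-main}, and Section \ref{sec-conclusion} comments on
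the range $n<2\delta$. No result from the literature is used in the proof.

\medskip

\noindent {\bf Notation}: The neighborhood and degree of a vertex $v$ are
$N(v)$ and $d(v)$, and $G[Y]$ is the subgraph induced by $Y$. We take
$\binom{m}{k}=0$ for $0\leq m<k$.

\section{Preliminary remarks} \label{sec-prelim}

We need just one lemma, which holds without any condition on the degrees.

\begin{lemma} \label{lem-exchange}
For $t\geq 3$, every $n$-vertex graph $G$ satisfies
\[
(n-t)\,i_t(G)\leq
\sum_{v\in V(G)}\left(\binom{d(v)}{t}+\binom{n-1-d(v)}{t}\right).
\]
\end{lemma}

\begin{proof}
Consider pairs $(v,X)$, where $X=(x_1,\ldots,x_t)$ is a sequence of distinct
vertices and $v$ is a vertex not in $X$. Call such a pair {\em pure} if $v$ is
adjacent to all of $X$ or to none of $X$. After multiplication by $t!$, the
left side counts the pairs in which $X$ is independent and the right side
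counts the pure pairs. We inject the former into the latter.

Let $X$ be independent, and write it around a circle, so that $x_t$ precedes
$x_1$. If $(v,X)$ is pure, send it to itself. Otherwise, somewhere on the
circle a neighbor of $v$ is immediately followed by a non-neighbor $x_i$. Take
the least such $i$ and exchange $v$ with $x_i$, obtaining a pair $(x_i,X')$.
This pair is pure, since $x_i$ has no neighbor in $X'$. As $X'$ spans an edge,
it is not one of the pairs sent to themselves.

To undo the exchange we need only locate $v$ in $X'$. It is an entry that
\begin{center}
{\em is adjacent to its predecessor and lies on every edge spanned by $X'$.}
\end{center}
If two different entries had this property, each would lie on the edge joining
the other to its predecessor. Each would then be the predecessor of the other,
which is impossible on a circle of length $t\geq 3$.
\end{proof}

\begin{remark}
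For $t=3$ and $n>3$ the lemma rearranges to
$i_3(G)\leq\binom{n}{3}-\frac12\sum_v d(v)(n-1-d(v))$, the consequence of
Goodman's formula used in \cite{AM} and \cite{GLS}. For $t=2$ the lemma is
false, as two disjoint edges show.
\end{remark}

\section{Proof of Theorem \ref{thm-main}} \label{sec-proof}

Set $a=n-\delta$, so that $a\geq\delta$. Both sides of the desired inequality
vanish for $t>a$, so we assume $t\leq a$.

Suppose first that $G$ has an independent set $A$ of size $a$, and let $B$
consist of the other $\delta$ vertices. The degree condition forces every
vertex of $A$ to be adjacent to all of $B$. So this is exactly the case
$G\in\calK(n,\delta)$, and
\[
i_t(G)=\binom{a}{t}+i_t(G[B])\leq\binom{a}{t}+\binom{\delta}{t}.
\]
Equality always holds if $t>\delta$, and for $t\leq\delta$ it holds iff $B$
spans no edge. The theorem, with its cases of equality, now follows from the
next lemma.

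\begin{lemma} \label{lem-strict}
Let $3\leq t\leq a$ and $0\leq\delta\leq a$. If $G$ has $n=a+\delta$ vertices,
minimum degree at least $\delta$, and no independent set of size $a$, then
$i_t(G)<\binom{a}{t}+\binom{\delta}{t}$.
\end{lemma}

\begin{proof}
We use induction on $\delta$. For $\delta=0$ the graph has $a$ vertices and at
least one edge, so $i_t(G)<\binom{a}{t}$. Now let $\delta\geq 1$.

If some vertex $v$ has degree at least $a$, then it has at most $\delta-1$
non-neighbors, and so lies in at most $\binom{\delta-1}{t-1}$ independent sets
of size $t$. The induction hypothesis applies to $G-v$, giving
\[
i_t(G)<\binom{a}{t}+\binom{\delta-1}{t}+\binom{\delta-1}{t-1}
=\binom{a}{t}+\binom{\delta}{t}.
\]

Otherwise every degree lies between $\delta$ and $a-1=n-1-\delta$, and in
particular $\delta<a$. Put $f(d)=\binom{d}{t}+\binom{n-1-d}{t}$. Then
$f(d)=f(n-1-d)$, and the difference
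\[
f(d-1)-f(d)=\binom{n-1-d}{t-1}-\binom{d-1}{t-1}
\]
is non-negative for $1\leq d\leq n/2$. So $f(d(v))\leq f(\delta)$ for every
$v$. At $d=\delta$ the difference is positive, because $a>\delta$ and
$a\geq t$. Lemma \ref{lem-exchange} therefore gives
\[
(n-t)\,i_t(G)\leq nf(\delta)<af(\delta)+\delta f(\delta-1)
=(n-t)\,i_t(K_{\delta,a}).
\]
For the last equality, delete each vertex of $K_{\delta,a}$ in turn. This
leaves $K_{\delta,a-1}$, with $f(\delta)$ independent sets of size $t$, on $a$
occasions, and $K_{\delta-1,a}$, with $f(\delta-1)$ such sets, on $\delta$
occasions. Each independent set of size $t$ survives $n-t$ of the deletions.
Dividing by $n-t>0$ finishes the proof.
\end{proof}

\section{Concluding remarks} \label{sec-conclusion}

Engbers and Galvin also asked for the maximum of $i_t(G)$ when $n<2\delta$.
Writing $n=q(n-\delta)+r$ with $0\leq r<n-\delta$, the answer for $t\geq 3$ is
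$q\binom{n-\delta}{t}+\binom{r}{t}$ \cite{Chase,CD}. The exchange shortens the
proof of this too. If $v$ has a non-neighbor in $X$, then in the image of
$(v,X)$ the outside vertex is adjacent to no entry of the sequence. So there
are at most $\sum_v\binom{n-1-d(v)}{t}$ pairs $(v,I)$ in which $I$ is an
independent set of size $t$ with $v\notin I$ and $I\not\subseteq N(v)$. There
are at most $\sum_v\binom{n-1-d(v)}{t-1}$ pairs with $v\in I$. Adding these
bounds gives
\[
\sum_{v\in V(G)}\bigl(i_t(G)-i_t(G[N(v)])\bigr)
\leq\sum_{v\in V(G)}\binom{n-d(v)}{t}.
\]
This is Lemma 2 of \cite{CD}, stated for the complement, and it is the only
counting that their induction requires.

\medskip

Our injection acts on pairs, and it is followed by a numerical comparison. It
would be pleasant to do without the second step.

\begin{question}
Under the hypotheses of Theorem \ref{thm-main}, is there a natural injection
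from the independent sets of size $t$ in $G$ to those in $K_{\delta,n-\delta}$?
\end{question}

\end{document}
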